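# Anderson localization problem: the almost sure Lyapunov exponent of anisotropic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzovkov and von Niessen computed the growth rate $\gamma_2$ of the second moment of solutions of the 2-D anisotropic Anderson model. We determine the growth rate in a single sample, in the strong binding direction, at every energy where all transverse channels are open. At infinite width and weak disorder $\sigma$ it equals $\gamma_2-(c_*+o(1))\sigma^6$. The constant $c_*>0$ is explicit and depends only on the energy and the anisotropy. In three dimensions the two rates differ by at most $e^{-c/\sigma^4}$, and in four or more dimensions they coincide.

## 1. Introduction

The Anderson model [1] is often studied by fixing the wave function on two neighbouring layers and solving the Schrödinger equation as a recursion. The second moment of the solution then obeys a closed equation, even at infinite width. Its growth rate $\gamma_2$ is given by a pole of an explicit filter function [2,3]. Kuzovkov and von Niessen [4] carried this over to the 2-D lattice with hopping elements $1$ and $\kappa<1$. In the strong binding direction they found an energy window $|E|<2(1-\kappa)$, absent from the isotropic model, in which $\gamma_2\approx\beta(E,\kappa)\sigma^2$.

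An average need not describe a single sample, and the interpretation of these results has been criticized [5,6]. Already in 1-D, $\gamma_2$ is twice the almost sure exponent at weak disorder (see [7] for the latter). Rigorous perturbation theory for strips [8] and the scaling limit of [9] fix the width before the disorder is sent to zero. To our knowledge, no earlier result gives even the leading term of the almost sure exponent in this window at infinite width.

We find this exponent through order $\sigma^6$. In 2-D the pole of [4] turns out to be correct through order $\sigma^4$, but it is not exact, and we compute the first correction. We also show that the pole is exact for weakly disordered anisotropic systems in four or more dimensions.

The correction comes from the Kardar–Parisi–Zhang (KPZ) equation, whose relevance to Lyapunov vectors was argued by Pikovsky and Politi [10]. Our strategy is borrowed from directed polymers. It uses the $L^2$ martingale method [11], coarse graining with fractional moments [12,13], and convergence to the stochastic heat equation [14,15]. Nakashima [16] combined such tools to obtain the sharp high-temperature free energy of a polymer. Those arguments rely on positive weights, whereas here the propagator oscillates and its contributions interfere. The main new step is a fourth moment bound, uniform in the initial state, which replaces positivity.

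Section 2 rewrites the recursion and interprets the filter as a renewal measure. Section 3 states and proves the results, and Section 4 discusses their consequences.

## 2. Recursion relation and the filter function

### 2.1. Anisotropic system

Let $x\in\mathbb Z^d$ be the transverse coordinate, so that the system has dimension $d+1$. We study real solutions of

$$\psi_{n+1,x}+\psi_{n-1,x}+\kappa\sum_{|y-x|=1}\psi_{n,y}=(E-\sigma v_{n,x})\psi_{n,x},\qquad n\ge0. \tag{1}$$

The $v_{n,x}$ are independent, identically distributed and bounded, with mean $0$ and variance $1$. No density is assumed. We put $\Psi_n=(\psi_n,\psi_{n-1})$, write $\|\cdot\|$ for the $\ell^2$ norm, and let $\mathcal F_n$ be generated by the $v_j$ with $j<n$. Throughout,

$$\kappa>0,\qquad |E|+2d\kappa<2. \tag{2}$$

Constants $C,c$ depend on $d,E,\kappa$ and the law of $v$. The symbol $o(1)$ refers to $\sigma\to0$ and is uniform over normalized initial states.

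Let $\langle\cdot\rangle$ be the average over $k\in[-\pi,\pi]^d$, and set

$$\mathcal L=E-2\kappa\sum_j\cos k_j=2\cos\theta,\qquad s=\sin\theta,\qquad \Delta=4-\mathcal L^2,\qquad \beta=\langle\Delta^{-1}\rangle .$$

By (2), $\theta(k)\in(0,\pi)$ is even and analytic. We also use $\langle f\rangle_s=\langle fs^{-2}\rangle/\langle s^{-2}\rangle$ and $\Lambda=\langle(\partial_1\theta)^2\rangle_s$. The exponent $\gamma_2$ of [3,4] is the unique positive root of

$$\sigma^2\coth\gamma\,\Big\langle\frac1{4\cosh^2\gamma-\mathcal L^2}\Big\rangle=1 . \tag{3}$$

Expanding (3) gives

$$\gamma_2=\beta\sigma^2+\beta^2\big(\tfrac13\beta-4\langle\Delta^{-2}\rangle\big)\sigma^6+O(\sigma^{10}). \tag{4}$$

Put $\epsilon=2\gamma_2$ and $r=e^{-\gamma_2}$. Functions of $k$ will act as Fourier multipliers. As in [7,8], we pass to a complex amplitude,

$$b_n=r^n\big[\psi_n+is^{-1}(\psi_{n-1}-\cos\theta\,\psi_n)\big],\qquad u_n=\operatorname{Re}b_n,\qquad U=re^{i\theta}.$$

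Then (1) becomes

$$b_{n+1}=Ub_n^+,\qquad b_n^+=b_n+i\sigma s^{-1}(v_nu_n). \tag{5}$$

The map $r^n\Psi_n\mapsto b_n$ and its inverse are bounded and have exponentially decaying kernels. One step changes $\|b_n\|$ by a factor $1+O(\sigma)$.

### 2.2. The filter as a renewal measure

For a bounded symbol $h$ let $X^h_n=\operatorname{Re}(hb_n)$. Let $G^h_l$ be the real part of the kernel of $ihU^ls^{-1}$. Iterating (5) gives

$$X_n^h(x)=\operatorname{Re}(hU^nb_0)(x)+\sigma\sum_{j<n}\sum_yG^h_{n-j}(x-y)\,v_{j,y}u_j(y). \tag{6}$$

The sum is a martingale in $(j,y)$. Its predictable variation is the space-time convolution

$$V^h=p^h*u^2,\qquad p^h_l(x)=\sigma^2G_l^h(x)^2\quad(l\ge1).$$

Write $p=p^1$. The symbol of $G^1_l$ is $-r^l\sin(l\theta)/s$. Summing a geometric series shows that the total mass of $p$ is the left side of (3). Thus **$p$ is a probability distribution** on pairs $(l,x)$. It is even in each $x_j$, is supported in $|x|\le l$, and satisfies $\sum_xp_l(x)\le C\sigma^2e^{-\epsilon l}$.

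Let $\Gamma=\sum_{j\ge0}p^{*j}$ be its renewal measure. Put $\Theta^h=p^h*\Gamma$ and $S^{(0)}_n=(\operatorname{Re}U^nb_0)^2$. From (6),

$$\mathbb Eu^2=S^{(0)}+\mathbb EV^1=\Gamma*S^{(0)},\qquad \mathbb EV^h=\Theta^h*S^{(0)} . \tag{7}$$

This is the relation between input and output signals in [2,4], with the growth $e^{2\gamma_2n}$ removed.

### 2.3. Useful relations

Fourth moments will be measured by

$$F(A)=\sup_{|h|\le1}\sum_{n\le A}\mathbb E\|X_n^h\|_4^4 ,$$

which is finite for finite $A$.

Regard $b$ as an $\mathbb R^2$-valued field, so that $U$ is $r$ times the rotation by $\theta$. A *form of momentum $q$ and size $m$* is an expression

$$B(b)=\sum_xe^{iq\cdot x}\,b(x)\cdot(Hb)(x),$$

where $H$ is a deterministic $2\times2$ matrix of multipliers whose symbol is bounded by $m$. Put $D_nB=B(b_n^+)-\mathbb E[B(b_n^+)|\mathcal F_n]$.

**Lemma 1.** *For a form of size $m$, $\sum_{n\le A}\mathbb E|D_nB|^2\le C\sigma^2m^2F(A)$. The part of $D_nB$ quadratic in $v_n$ obeys the same bound with $\sigma^4$ in place of $\sigma^2$.*

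*Proof.* The linear part is $\sigma\sum_xv_{n,x}u_n(x)e^{iq\cdot x}Y_n(x)$. Here $Y_n$ is a sum of finitely many fields $X_n^h$, with $|h|\le1$ independent of $n$ and with coefficients at most $Cm$. Its conditional variance is at most $\sigma^2\|u_n\|_4^2\|Y_n\|_4^2$.

The quadratic part is

$$\sigma^2\sum_{x,y}(v_{n,x}v_{n,y}-\delta_{xy})u_n(x)u_n(y)e^{iq\cdot x}K(x-y),\qquad\|K\|\le Cm.$$

Its conditional variance is at most $C\sigma^4m^2\|u_n\|_4^4$, by Young's inequality. Now sum over $n$ and use Cauchy–Schwarz. ∎

For a weight $f$ define

$$Q_f(b)=2\epsilon\sum_{l\ge0}\sum_xf(x)(\operatorname{Re}U^lb)(x)^2,\qquad \Pi f(y)=\sum_{l,x}p_l(x)f(y+x).$$

Since $Q_f(Ub)=Q_f(b)-2\epsilon\sum_x f(\operatorname{Re}b)^2$, equation (5) gives the exact identity

$$Q_f(b_{n+1})-Q_f(b_n)=2\epsilon\sum_xu_n^2\,(\Pi f-f)+D_nQ_f . \tag{8}$$

In particular $M_n=Q_1(b_n)$ is a positive martingale.

Take $f=e^{iq\cdot x}$ and write $\theta_q=\theta(\cdot+q)$. The matrix of $Q_f$ is $\epsilon\sum_le^{-\epsilon l}$ times the sum of a rotation by $l(\theta-\theta_q)$ and a reflection with angle $l(\theta+\theta_q)$. The reflections contribute $O(\epsilon)$, because $\theta+\theta_q$ stays away from $2\pi\mathbb Z$. Hence $Q_f$ has size at most $C$, and

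$$Q_{e^{iq\cdot x}}(b)=\sum_xe^{iq\cdot x}|b(x)|^2+B_q(b),\qquad B_q\text{ of size at most }C(\sigma^2+\sigma^{-2}|q|). \tag{9}$$

At $q=0$ this gives $M_n=(1+O(\sigma^2))\|b_n\|^2$.

### 2.4. Decay of the filter

**Lemma 2.** *We have $\sum_{l\ge0}\|U^lf\|_4^4\le o(\sigma^{-2})\|f\|^4$. Consequently, uniformly in $|h|\le1$ and $\|b_0\|=1$,*

$$\sum_n\|hU^nb_0\|_4^4=o(\sigma^{-2}),\qquad \|p^h\|_2^2=o(\sigma^2). \tag{10}$$

*Also $\|p^h\|_1\le C$ and $\|S^{(0)}\|_1\le C\sigma^{-2}$.*

*Proof.* Let $w(j)=\sup_x|\langle e^{i(j\theta+k\cdot x)}\rangle|$. As a function of $k_1$, $\partial_1^2\theta$ has finitely many zeros. Van der Corput's lemma and dominated convergence therefore give $w(j)\to0$ as $|j|\to\infty$.

For any points $x_l$, the Gram matrix of the vectors $(U^l)^*\delta_{x_l}$ has entries at most $r^{|l-l'|}w(l-l')$ in modulus. Schur's test gives

$$\sum_l\|U^lf\|_\infty^2\le\|f\|^2\sum_{j\in\mathbb Z}r^{|j|}w(j)=o(\sigma^{-2})\|f\|^2 .$$

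Now use $\|\cdot\|_4^4\le\|\cdot\|_\infty^2\|\cdot\|^2$. The two $\ell^1$ bounds follow from $\|U\|=r$. ∎

Let $\hat p(\zeta,q)=\sum p_l(x)e^{-\zeta l-iq\cdot x}$, where $\zeta=1/A+i\omega$, $A\ge\sigma^{-3}$ and $(\omega,q)\in[-\pi,\pi]^{1+d}$.

**Lemma 3.** *For small $\sigma$,*

$$|1-\hat p|\ge c\min\{1,\ |\zeta|/\epsilon+|q|^2/\epsilon^2\}. \tag{11}$$

*The mean of $x_j^2$ under $p$ is $(2\Lambda+o(1))\epsilon^{-2}$. If in addition $(|\zeta|+|q|)/\epsilon\to0$, then*

$$1-\hat p=(1+o(1))\big(\zeta/\epsilon+\Lambda|q|^2/\epsilon^2\big). \tag{12}$$

*Proof.* With $s_q=\sin\theta_q$, Parseval's identity gives

$$\hat p=\sigma^2\sum_{l\ge0}e^{-(\epsilon+\zeta)l}\Big\langle\frac{\cos l(\theta-\theta_q)-\cos l(\theta+\theta_q)}{2ss_q}\Big\rangle .$$

Suppose first that $(\omega,q)/\epsilon\to(\omega',q')$. The second cosine contributes $O(\sigma^2)$, and $\sigma^2\langle s^{-2}\rangle/2\epsilon\to1$. Thus

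$$\hat p\to\big\langle(1+i\omega'+iq'\cdot\nabla\theta)^{-1}\big\rangle_s .$$

The real part of the limit is less than $1$ unless $(\omega',q')=0$.

The same calculation with $\zeta=i\omega$ shows that, under $p$, the pair $(\epsilon l,\epsilon x)$ converges in law to $(\tau,\tau\nabla\theta(k))$. Here $\tau$ is standard exponential, and $k$ is independent of $\tau$ with law $\langle\cdot\rangle_s$. The exponential tail of $p$ gives convergence of all moments. Taylor expansion and the reflection symmetry of $p$ then give (12).

Suppose next that $|(\omega,q)|/\epsilon\to\infty$. For $0<\rho<1$,

$$\operatorname{Re}\frac1{1-\rho e^{i\varphi}}=\frac12+\frac{1-\rho^2}{2|1-\rho e^{i\varphi}|^2}>0 .$$

So the second cosine can only decrease $\operatorname{Re}\hat p$. Since $|\omega\pm(\theta-\theta_q)|\le2\pi-c$, we obtain

$$\operatorname{Re}\hat p\le C\sigma^2+C\sum_\pm\Big\langle\big(1+\epsilon^{-2}(\omega\pm(\theta-\theta_q))^2\big)^{-1}\Big\rangle .$$

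Along a subsequence, $(\omega\pm(\theta-\theta_q))/|(\omega,q)|$ converges to an analytic function of $k$. This function is not identically zero, because $\theta-\theta_q$ and $q'\cdot\nabla\theta$ have mean zero and do not vanish identically for $q,q'\ne0$. Dominated convergence gives $\limsup\operatorname{Re}\hat p\le0$.

Every sequence of parameters has a subsequence covered by one of these cases, which proves (11). ∎

Define

$$I(A)=\sigma^{-2}\sup_{|h|\le1}\sum_{l\le A}\|\Theta_l^h\|^2 .$$

By Plancherel's theorem, the sum is at most $C\iint|\hat p^h|^2|1-\hat p|^{-2}d\omega\,dq$. The region where the minimum in (11) equals $1$ contributes $o(\sigma^2)$, by (10). The remaining region contributes at most

$$C\epsilon^{1+d}\int_{|q'|\le1}\frac{dq'}{(\epsilon A)^{-1}+|q'|^2}.$$

Therefore, uniformly in $A\ge\sigma^{-3}$,

$$I(A)\le o(1)+\begin{cases}C(\sigma^6A)^{1/2},&d=1,\\ C\sigma^4\log A,&d=2,\\ 0,&d\ge3.\end{cases} \tag{13}$$

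## 3. Results

### 3.1. General remarks

Let $\gamma^+$ and $\gamma^-$ be the upper and lower limits of $n^{-1}\log\|\Psi_n\|$. For $d=1$, let $\gamma(W)$ be the largest Lyapunov exponent of (1) on the cylinder $x\in\mathbb Z/W\mathbb Z$. We assume (2) in both theorems.

**Theorem 1 (2-D).** *Let $d=1$ and*

$$c_*=\frac{\langle\Delta^{-2}\rangle^2}{12\,\kappa^2\,\langle\Delta^{-2}\sin^2k\rangle}. \tag{14}$$

*For every $\delta>0$ the following holds for all sufficiently small $\sigma>0$. For each nonzero finitely supported $\Psi_0$, almost surely*

$$|\gamma^\pm-\gamma_2+c_*\sigma^6|\le\delta\sigma^6 .$$

*The same bound holds for $\gamma(W)$ for all $W\ge W_0(\sigma)$.*

At the band centre, for example, $c_*=(2-\kappa^2)^2/\big(384\,\kappa^2(1-\kappa^2)^{5/2}\big)$.

**Theorem 2 (higher dimensions).** *For sufficiently small $\sigma>0$ and each nonzero $\Psi_0\in\ell^2$, almost surely:*

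*(a) if $d=2$, then $\gamma_2-e^{-c/\sigma^4}\le\gamma^-\le\gamma^+\le\gamma_2$;*

*(b) if $d\ge3$, then $e^{-\gamma_2n}\|\Psi_n\|$ stays between two positive random constants, so $\gamma^\pm=\gamma_2$.*

### 3.2. Fourth moments

**Proposition 4.** *Let $\|b_0\|=1$. For $|h|\le1$,*

$$\sum_{n\le A}\sum_x\operatorname{Var}V_n^h(x)\le C\,I(A)F(A). \tag{15}$$

*There is $c_0>0$ such that $I(A)\le c_0$ implies*

$$\sigma^2F(A)\le C\sigma^2\sup_{|h|\le1}\sum_{n\le A}\|\mathbb EV_n^h\|^2+o(1)\le C\,I(A)+o(1). \tag{16}$$

*Proof.* Apply (7) from time $j+1$ onwards. Up to $\mathcal F_j$-measurable terms,

$$\mathbb E[V_n^h|\mathcal F_{j+1}]=\sum_{l\ge1}\Theta^h_{n-j-l}*(\operatorname{Re}U^lb_j^+)^2,$$

where the convolution is now in $x$ only. The Fourier transform of the right side at $q$ is a form in $b_j^+$. This form depends only on $h$, $q$ and $n-j$, and its size is at most

$$m_{n-j}(q)=C\sum_{l\ge1}e^{-\epsilon l}\,|\hat\Theta^h_{n-j-l}(q)| .$$

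The martingale increments for different $j$ are orthogonal. Apply Lemma 1 at each fixed $n-j$ and integrate over $q$. The left side of (15) is then at most

$$C\sigma^2F(A)\sum_{l\le A}\int m_l(q)^2dq\le C\sigma^2F(A)\,\epsilon^{-2}\sigma^2I(A),$$

by Young's inequality. This proves (15).

Since $v$ is bounded, Burkholder's inequality applied to (6) gives, pointwise,

$$\mathbb E(X_n^h)^4\le C\big[\,|hU^nb_0|^4+(\mathbb EV_n^h)^2+\operatorname{Var}V_n^h\big].$$

Sum over $n$ and $x$, and take the supremum over $h$. By (10) the first term gives $o(\sigma^{-2})$. By (15) the last term can be absorbed into the left side when $c_0$ is small. This proves the first inequality in (16). The second follows from (7) and $\|S^{(0)}\|_1\le C\sigma^{-2}$. ∎

Lemma 1 and (16) give $\mathbb E(M_A/M_0-1)^2\le C\,I(A)+o(1)$ from every initial state. By Doob's inequality, $M_n/M_0$ leaves $(\frac12,2)$ before time $A$ with probability at most $C\,I(A)+o(1)$. At the exit time it still lies in $(\frac13,3)$, so we may restart there. The strong Markov property gives

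$$\mathbb P\Big(\max_{n\le A}|\log(M_n/M_0)|>j\log3\Big)\le\big(C\,I(A)+o(1)\big)^j,\qquad j\ge1, \tag{17}$$

where $o(1)$ is uniform in $A$ and $j$.

### 3.3. Three and more dimensions

*Proof of Theorem 2.* A positive martingale is almost surely bounded, so $\gamma^+\le\gamma_2$.

If $d\ge3$, let $A\to\infty$ in (17) and use (13). It follows that $\sup_n|\log M_n|$ is finite almost surely, which is (b).

If $d=2$, take $A=\lfloor e^{c/\sigma^4}\rfloor$ with $c$ small. Then (13) and (17) give $\mathbb E\log(M_A/M_0)\ge-C$ from every state. For fixed $\sigma$, the increments of $\log M$ over blocks of $A$ steps are bounded. The strong law for martingale differences therefore gives $\gamma^-\ge\gamma_2-C/A$. Decreasing $c$ proves (a). ∎

### 3.4. The 2-D system: diffusive limit

From now on $d=1$. Put

$$N=\sigma^{-6},\qquad R=\sigma^{-4},\qquad \eta^2=\langle s^{-2}\rangle_s,\qquad \nu=\Lambda/\beta,\qquad Z^\sigma_t=\sum_x|b_{\lfloor tN\rfloor}(x)|^2\,\delta_{x/R}.$$

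Let $P_t$ be convolution with the centred Gaussian density $g_t$ of variance $\nu t$.

Fix $a>0$ and split time into blocks whose length is a small multiple of $N$. By (13), (17) and the Markov property, for small $\sigma$, all $T>0$ and $\|b_0\|=1$,

$$\mathbb E\max_{n\le TN}M_n^{\pm a}\le C_a^{T+1}. \tag{18}$$

Applying (16) on each block then gives $\sigma^2F(TN)\le C_T$.

The next lemma says that the field is locally Gaussian, to the accuracy we need. Put $\chi_n=s^{-1}\operatorname{Im}b_n$.

**Lemma 5.** *Fix $f\in C_c^\infty(\mathbb R)$ and a sufficiently small $\delta>0$. Let $\|b_0\|=1$ and $J=\int_0^\delta\|P_tZ_0^\sigma\|_{L^2}^2dt$. Then*

$$\Big|\sigma^2\sum_{n<\delta N}\sum_xf(x/R)^2\,\mathbb E(2u_n\chi_n)^2(x)-\eta^2\int_0^\delta\!\!\int f^2(P_tZ^\sigma_0)^2\Big|\le C\|f\|_\infty^2\delta^{1/4}J+o(1). \tag{19}$$

*Moreover $J\le C\sigma^2\sum_{n<\delta N}\mathbb E\|u_n\|_4^4+o(1)$.*

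*Proof.* The fields $u$, $\chi$ and $u\pm\chi$ equal $X^h$ with $h=1$, $-i/s$ and $1\mp i/s$. The corresponding values of $c_h=\langle|h|^2\rangle_s$ are $1$, $\eta^2$ and $1+\eta^2$. Note that $J\le C\sqrt\delta$.

*Step 1: the mean.* For a lattice field $Y$ put $\tilde Y(t,y)=R\,Y_{\lfloor tN\rfloor}(\lfloor yR\rfloor)$, so that $\iint\tilde Y^2=\sigma^2\sum Y^2$. We claim that for these four symbols

$$\widetilde{\mathbb EV^h}-\tfrac12c_hP_tZ_0^\sigma\to0\quad\text{in }L^2([0,\delta]\times\mathbb R). \tag{20}$$

By (7), the transform of $\mathbb EV^h$ is $\hat p^h\hat S^{(0)}/(1-\hat p)$. Take $\zeta=\zeta'/N$ and $q=q'/R$, with $\zeta'=1+i\omega'$ and $(\omega',q')$ bounded.

The mass of $p^h$ tends to $c_h$, and its second moments in $(l,x)$ are $O(\epsilon^{-2})$. Hence $\hat p^h\to c_h$. By (9) and (12),

$$2\epsilon\hat S^{(0)}=\hat Z_0^\sigma(q')+o(1),\qquad N\epsilon(1-\hat p)\to\zeta'+\nu q'^2/2 .$$

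So the Fourier–Laplace transforms of the two terms in (20) differ by $o(1)$ on compact sets. By (10) and (11), their squared $L^2$ norms on $|\omega'|+q'^2>K$ are at most

$$o(1)+C\iint_{|\omega'|+q'^2>K}(|\omega'|+q'^2)^{-2}\,d\omega'dq'\le o(1)+CK^{-1/2}.$$

Plancherel's theorem proves (20). Since $0\le\mathbb EV^1\le\mathbb Eu^2$, the last assertion of the lemma follows.

For any $|h|\le1$ we have $\mathbb EV^h=p^h*(S^{(0)}+\mathbb EV^1)$ and $\|p^h\|_1\le C$. Thus (10), (13), (15), (16) and (20) give

$$\sigma^2F(\delta N)\le CJ+o(1),\qquad \sigma^2\sum_{n<\delta N}\sum_x\operatorname{Var}V_n^h(x)\le C\sqrt\delta\,J+o(1). \tag{21}$$

*Step 2: the fourth moment.* Fix $(n,x)$. Write the martingale in (6) as $Y=\sum_\lambda d_\lambda$, with partial sums $Y_{\lambda-}$ and conditional variances $w_\lambda$. Then $\sum_\lambda w_\lambda=V:=V_n^h(x)$ and $|d_\lambda|\le Cw_\lambda^{1/2}$. Expanding the increments gives

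$$\mathbb EY^4=6\,\mathbb E\sum w_\lambda Y_{\lambda-}^2+O\Big(\mathbb E\sum\big(|Y_{\lambda-}|w_\lambda^{3/2}+w_\lambda^2\big)\Big),$$

$$\mathbb E\sum w_\lambda Y_{\lambda-}^2=\mathbb E[VY^2]-\tfrac12\mathbb EV^2-\tfrac12\mathbb E\sum w_\lambda^2 .$$

Now use $\mathbb E[VY^2]=(\mathbb EV)^2+\operatorname{Cov}(V,Y^2)$, Burkholder's bound $\mathbb E\sup_\lambda Y_{\lambda-}^4\le C\,\mathbb EV^2$, and Hölder's inequality. We obtain

$$\big|\mathbb EY^4-3(\mathbb EV)^2\big|\le C(\mathbb EV^2)^{1/2}\Big(\operatorname{Var}V+\mathbb E\sum w_\lambda^2\Big)^{1/2}.$$

Multiply by $\sigma^2$ and sum over $n<\delta N$ and $x$. The sum of the terms $\mathbb E\sum w_\lambda^2$ is at most $\|p^h\|_2^2\,\sigma^2F(\delta N)=o(1)$. By (20), (21) and Cauchy–Schwarz, the total error is at most $C\delta^{1/4}J+o(1)$. Restoring the first term of (6) costs $o(1)$, by (10).

Within this error, therefore, $\mathbb E(X^h)^4$ may be replaced by the rescaled value of $\frac34c_h^2(P_tZ_0^\sigma)^2$. The identity

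$$12u^2\chi^2=(u+\chi)^4+(u-\chi)^4-2u^4-2\chi^4$$

now gives (19). ∎

Let $\xi$ be space-time white noise, and consider the stochastic heat equation

$$\partial_tZ=\tfrac\nu2\partial_y^2Z+\eta Z\xi,\qquad Z_0=\mu. \tag{22}$$

Write $\mathcal Z_T(\mu)=\int Z(T,y)\,dy$ for its total mass.

**Proposition 6.** *Suppose that $\|b_0\|=1$ and that $Z_0^\sigma$ converges weakly to a probability measure $\mu$ on $\mathbb R$. Then $\|b_{\lfloor TN\rfloor}\|^2$ converges in law to $\mathcal Z_T(\mu)$.*

*Proof.* Let $f\in C_c^\infty(\mathbb R)$ or $f=1$, and put $f_R(x)=f(x/R)$. Decompose $f$ into plane waves. By (9), $Q_{f_R}(b)$ equals $\sum f_R|b|^2$ plus a superposition of forms of total size $O(\sigma^2)$. We examine the two terms on the right of (8).

*Drift.* By Lemma 3, the first term equals

$$N^{-1}\sum_x2u_n^2\Big(\frac\nu2f''(x/R)+o(1)\Big).$$

We have $2u^2=|b|^2+\operatorname{Re}b^2$, and the second summand averages out. To see this, put $\phi=f''(\cdot/R)$ and $Y_n=\sum_x\phi\,b_n\,(1-U^2)^{-1}b_n$. The kernel of $U$ is symmetric, and $\|[\phi,U]\|=O(1/R)$. Hence

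$$Y_n-Y_{n+1}=\sum_x\phi\,b_n^2+O(\sigma)M_n .$$

This telescopes, so the accumulated drift is $\frac\nu2\int_0^tZ^\sigma_{t'}(f'')\,dt'+o(1)\max_{n\le tN} M_n$.

*Martingale.* The part of $D_n\sum f_R|b|^2$ linear in $v_n$ is $2\sigma\sum_xv_nu_n\,s^{-1}(f_R\operatorname{Im}b_n)$. Commuting $s^{-1}$ with a plane wave of momentum $q$ produces a multiplier of size $O(|q|)$. By Lemma 1 and its proof, together with $\sigma^2F(TN)\le C_T$, the martingale part of (8) therefore equals

$$\sigma\sum_{n<tN}\sum_xv_{n,x}f(x/R)\,2u_n(x)\chi_n(x) \tag{23}$$

up to an error that tends to zero in $L^2$.

*Tightness.* Over $\delta N$ steps after a stopping time $n$, the martingale part has conditional variance at most $C_f(\sqrt\delta+o(1))M_n^2$. This follows from Lemma 1, (13) and (16). Its jumps are $O(\sigma)M_n$. By (18) and Aldous' criterion, $Z^\sigma$ is tight as a process of finite measures on $\mathbb R\cup\{\infty\}$, and its limit points $Z$ are continuous.

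Also by (18), the expression

$$m_t(f)=Z_t(f)-\mu(f)-\frac\nu2\int_0^tZ_{t'}(f'')\,dt'$$

is a square integrable martingale in the limit. So the conditional mean of $Z$ on $\mathbb R$ follows the heat flow. In particular $\mathbb EZ_t(\mathbb R)=1$, and no mass lies at infinity.

*Bracket.* Put $Z^{[\delta]}_t=P_{t-j\delta}Z_{j\delta}$ for $j\delta\le t<(j+1)\delta$. This is the conditional expectation of $Z_t$ given the past at time $j\delta$. Apply Lemma 5 conditionally on each block. Its last assertion bounds the expected sum of the quantities $J$ by $C_T+o(1)$, with $C_T$ independent of $\delta$.

By Fatou's lemma, the $Z^{[\delta]}$ are therefore bounded in $L^2(\Omega\times[0,T]\times\mathbb R)$. They converge weakly to $Z$ as $\delta\to0$, so $Z$ has a density in this space. Being orthogonal projections of $Z$, they converge strongly.

Let $t_1<t_2$ be multiples of $\delta$, and let $\Phi$ be a bounded continuous functional of the path up to time $t_1$. By (19), (23) and the uniform integrability given by (18),

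$$\mathbb E\big[\Phi\,(m_{t_2}(f)-m_{t_1}(f))^2\big]=\eta^2\,\mathbb E\Big[\Phi\int_{t_1}^{t_2}\!\!\int f^2(Z^{[\delta]})^2\Big]+O(\delta^{1/4})$$

for $f\in C_c^\infty$. Letting $\delta\to0$ along dyadic values shows that $m(f)$ has bracket $\eta^2\int_0^t\!\int f^2Z^2$.

By martingale representation [17,14], $Z$ is then a mild solution of (22) on an enlarged probability space. Such a solution is unique in $L^2(\Omega\times[0,T]\times\mathbb R)$. Indeed, the mean square $L^2$ distance $e(t)$ between two solutions is integrable and satisfies $e(t)\le C\int_0^t(t-t')^{-1/2}e(t')\,dt'$, so it vanishes. ∎

### 3.5. The 2-D system: the Lyapunov exponent

Put $\alpha=\eta^4/(24\nu)$. Since $s^2=\Delta/4$ and $\theta'=-\kappa\sin k/s$,

$$\eta^2=\frac{4\langle\Delta^{-2}\rangle}{\beta},\qquad \nu=\frac{4\kappa^2\langle\Delta^{-2}\sin^2k\rangle}{\beta^2},\qquad\text{so}\qquad\alpha=2c_* .$$

The Green function $\mathcal K(t,y;t',y')$ of (22) is strictly positive, obeys the Chapman–Kolmogorov identity, and is independent over disjoint time intervals [18]. Rescaling (22) to $\nu=\eta=1$ multiplies time by $\eta^4/\nu$. Two known results then read as follows.

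* **(K1)** The law of $\mathcal K(0,y;T,y')/g_T(y'-y)$ does not depend on $y,y'$. Its logarithm divided by $T$ tends to $-\alpha$ in probability [19].
* **(K2)** Let $\mathcal Z_T^0$ be the total mass for a unit point source. For $a>0$, $T^{-1}\log\mathbb E(\mathcal Z_T^0)^a\to\alpha a(a^2-1)$. This is Theorem 1.1 of [20] for flat data, combined with the convolution formula stated there.

We also use a consequence of Markov's inequality. If $Y_y\ge0$ and $\mathbb P(Y_y\le z)\le\delta$ for all $y$, then for any probability measure $\rho$,

$$\mathbb P\Big(\int Y_y\,\rho(dy)<z/2\Big)\le2\delta . \tag{24}$$

**Lemma 7.** *Let $\mu$ range over probability measures. As $T\to\infty$:*

*(a) $\sup_\mu\mathbb P\big(\mathcal Z_T(\mu)\le e^{-(\alpha+\delta)T}\big)\to0$ for every $\delta>0$;*

*(b) $\sup_{\mu([0,1])=1}\mathbb E\,\mathcal Z_T(\mu)^a\le e^{-\alpha a(1-a^2)T+o(T)}$ for $0<a<1$.*

*Proof.* Part (a) follows from (K1) and (24), with $\rho=\mu(dy)g_T(y'-y)dy'$.

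For (b), let $Y(y)=\int\mathcal K(1,y;T,y')\,dy'$. Apply Jensen's inequality to the noise on $[0,1]$. Since $P_1\mu\le Cg_2$, we get $\mathbb E\mathcal Z_T(\mu)^a\le C\,\mathbb E(\int g_2Y)^a$.

On the other hand, $\mathcal Z^0_{T+1}$ has the law of $\int\mathcal K(-1,0;1,y)Y(y)\,dy$. Condition on $Y$ and use (K1), strict positivity and (24). They show that this integral is at least $c\int g_2Y$ with probability at least $\frac12$. Hence $\mathbb E(\int g_2Y)^a\le C\,\mathbb E(\mathcal Z_{T+1}^0)^a$, and (K2) applies. ∎

We need one bound on spreading. Let $f=e^{\pm x/R}$. By analyticity of $\theta$, the calculation giving (9) shows that $Q_f(b)=(1+O(\sigma^2))\sum f|b|^2$. The symmetry and the moments of $p$ give $\Pi f=(1+O(\sigma^4))f$. So (8) yields

$$\mathbb E\sum_xe^{\pm x/R}|b_n|^2\le Ce^{Cn/N}\sum_xe^{\pm x/R}|b_0|^2 . \tag{25}$$

The same bound holds for $r^n\Psi_n$.

*Proof of Theorem 1.* Let $n_T=\lfloor TN\rfloor$. Denote by $\mathcal T$ the random real-linear map that advances $b$, or equivalently $r^n\Psi_n$, by $n_T$ steps.

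*Lower bound.* Fix $\delta>0$. Choose $T\ge1/\delta$ so that the supremum in Lemma 7(a) is at most $\delta$, and put $z=e^{-(\alpha+\delta)T}$. Let $K$ be a large integer. By Proposition 6, translation invariance and compactness, for small $\sigma$,

$$\mathbb P(\|\mathcal Tb\|^2\le z\|b\|^2)\le2\delta \tag{26}$$

for every $b\ne0$ supported in an interval of length $K^2R$.

Now let $b$ be any unit vector. Cut $\mathbb Z$ into segments of length $\lceil KR\rceil$. For some residue class modulo $K$, the segments in that class carry squared norm at most $1/K$. Call them buffers. Write $b=b^{\rm buf}+\sum_jb^j$, where $b^j$ lies between two consecutive buffers. Let $J_j$ be the interval between the midpoints of those buffers. The triangle inequality gives

$$\|\mathcal Tb\|\ge\Big(\sum_j\|\mathcal Tb^j\|^2\Big)^{1/2}-\mathcal E,$$

$$\mathcal E=\|\mathcal Tb^{\rm buf}\|+\Big(\sum_j\|1_{J_j^c}\mathcal Tb^j\|^2\Big)^{1/2}+\Big(\sum_j\Big\|1_{J_j}\mathcal T\sum_{j'\ne j}b^{j'}\Big\|^2\Big)^{1/2}.$$

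The martingale property of $M$ and (25) give $\mathbb E\mathcal E^2\le C/K+C_Te^{-K/2}$. Choose $K$ so that $\mathbb P(\mathcal E>\sqrt z/4)\le\delta$.

By (24) and (26), $\sum_j\|\mathcal Tb^j\|^2\ge z/4$ with probability at least $1-4\delta$. Hence $\|\mathcal Tb\|^2\ge z/16$ with probability at least $1-5\delta$. Also, (18) gives $\mathbb E(\log\|\mathcal Tb\|^2)^2\le C(T+1)^2$. Combining these by Cauchy–Schwarz and returning to $\Psi$, we get

$$\inf_{\|\Psi\|=1}\mathbb E\log\|\mathcal T\Psi\|^2\ge-(\alpha+C\sqrt\delta)\,T . \tag{27}$$

The strong law for bounded martingale differences, applied to successive blocks, now gives

$$2(\gamma^--\gamma_2)\ge-(\alpha+C\sqrt\delta)\,T/n_T .$$

*Upper bound.* Fix $0<a\le\frac12$ and $\delta>0$. Partition $\mathbb Z$ into cells $J$ of length between $R/2$ and $R$. Define

$$\varrho=\sup\sum_J\mathbb E\|1_J\mathcal T\Psi\|^{2a},$$

where the supremum is over unit vectors $\Psi$ supported in one cell.

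After translation and normalization, the limit points of the corresponding measures $Z_0^\sigma$ are supported in $[0,1]$. For large $T$, Proposition 6, (18) and Lemma 7(b) therefore give

$$\mathbb E\|\mathcal T\Psi\|^{2a}\le e^{-a(\alpha(1-a^2)-\delta)T}$$

once $\sigma$ is small. Use this bound for the $O(T)$ cells within distance $C_1TR$ of the initial cell.

For a cell at distance at least $jR$, (25) and Jensen's inequality give $\mathbb E\|1_J\mathcal T\Psi\|^{2a}\le Ce^{a(CT-j)}$. With $C_1=C+\alpha$, the remaining cells thus contribute at most $C_ae^{-a\alpha T}$. So for $T$ large and then $\sigma$ small,

$$\varrho\le e^{-a(\alpha(1-a^2)-2\delta)T}.$$

The function $\|\cdot\|^{2a}$ is subadditive, and successive blocks are independent. Decomposing the state into cells after each block gives

$$\mathbb E\|r^{jn_T}\Psi_{jn_T}\|^{2a}\le\varrho^{\,j}\sum_J\|1_J\Psi_0\|^{2a}.$$

The last sum is finite. By the Borel–Cantelli lemma,

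$$2(\gamma^+-\gamma_2)\le-(\alpha(1-a^2)-2\delta)\,T/n_T .$$

Since $a$ and $\delta$ are arbitrarily small, $T/n_T\sim\sigma^6$ and $\alpha=2c_*$, the two bounds prove the first assertion.

*Cylinders.* Fix $\sigma$ and $T$. In (1) the support of a solution spreads by one site per step. For large $W$, a state supported in one cell therefore does not wrap around during one block. The upper bound then applies unchanged to each basis vector, and hence to $\gamma(W)$.

For the lower bound, any unit vector on the cylinder has squared norm at most $Cn_T/W$ on some arc of length $2n_T+2$. If this part is removed, the rest evolves for $n_T$ steps exactly as on $\mathbb Z$. The norms of $\mathcal T$ and $\mathcal T^{-1}$ have deterministic bounds independent of $W$. So (27) holds on the cylinder up to an error that vanishes as $W\to\infty$, and the lower bound follows as before. ∎

## 4. Conclusions

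Theorem 1 and (4) give the almost sure exponent of the 2-D anisotropic system for $|E|<2(1-\kappa)$:

$$\gamma^\pm=\beta\sigma^2+\Big(\frac{\beta^3}3-4\beta^2\langle\Delta^{-2}\rangle-c_*\Big)\sigma^6+o(\sigma^6).$$

There are no terms of order $\sigma^3$, $\sigma^4$ or $\sigma^5$, and the displayed coefficients depend on the law of the disorder only through its variance.

The limits of weak disorder and strong anisotropy do not commute. As $\kappa\to0$, $\beta$ tends to $1/(4-E^2)$. This is twice the almost sure coefficient of a single chain for $E\neq0$ [7]. The divergence $c_*\sim1/\big(6\kappa^2(4-E^2)^2\big)$ suggests a crossover at $\kappa\sim\sigma^2$, but our estimates are not uniform in $\kappa$.

In [4] a branch of bounded solutions is proposed for $|E|\le2\kappa$ at weak disorder. Wherever this range meets (2), Theorem 1 shows that each nonzero finitely supported initial condition grows exponentially with probability one.

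Our results concern the largest Lyapunov exponent. The localization length of a strip is governed by the smallest one, so we draw no conclusion about the spectral type; for the isotropic 2-D model see the recent preprint [21]. The weak binding direction and energies with closed channels are not treated here.
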